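\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rmk}{Remark}
\newtheorem{assump}{Assumption}
\renewcommand{\theassump}{\Alph{assump}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\me}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cI}{\mathcal I}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Multiple Testing under Dynamic Factor Models:\\ Arbitrarily Few Signals and the Sharp Range of Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yang and Du test $p$ means in a dynamic factor model by splitting $n$ observations chronologically and thresholding the product of the two estimates. Their false discovery rate (FDR) theorem requires $d>8$ moments, $p=o(n^{d/4-1})$, and at least $pn^{-1/4}$ strong signals. We prove FDR control for the same procedure with $d>4$ moments and $p=o\{n^{d/2-2}(\log n)^d\}$. It suffices that the number of strong signals dominates the spectral norm of the long-run correlation matrix. Under weak correlation no signals are needed: the FDR is controlled at every nominal level except possibly one, and the range of $p$ is then sharp, including the logarithm. We show that the exceptional level can really occur. It disappears when the long-run variances are equal and the signals are sparse, or when the level is slightly randomized. The main tool is a Gaussian coupling for exceedance counts that requires no cross-sectional independence.
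\end{abstract}

\section{Introduction}
Selecting skilled managers among thousands of funds is a multiple testing problem in which the data share common risk factors. A standard description of such data is
\begin{equation}\label{model}
X_t=\mu+B_oF_{o,t}+B_cF_{c,t}+\me_t,\qquad t=1,\ldots,n,
\end{equation}
where $X_t\in\mathbb R^p$, the factors $F_{o,t}\in\mathbb R^{r_o}$ are observed, the factors $F_{c,t}\in\mathbb R^{r_c}$ are latent, and $\me_t$ is the idiosyncratic error. The hypotheses are
\[
H_{0i}:\mu_i=0\quad\text{versus}\quad H_{1i}:\mu_i\ne0,\qquad i=1,\ldots,p.
\]
Write $\cI_0$ and $\cI_1$ for the null and alternative sets, and $p_1=|\cI_1|$. The false discovery proportion (FDP) is the fraction of rejections that lie in $\cI_0$, and its expectation is the FDR (Benjamini and Hochberg, 1995).

For serially independent data, factor-adjusted procedures are given by Lan and Du (2019), Fan et al.\ (2019), and Giglio et al.\ (2021). Another line of work avoids $p$-values. It builds statistics that are nearly symmetric under the null and applies the threshold of Barber and Cand\`es (2015); see Zou et al.\ (2020), Du et al.\ (2023), and Dai et al.\ (2023). This threshold is exactly valid when the null signs are independent fair coins. For dependent statistics, the usual asymptotic argument places the threshold where the null counts obey a law of large numbers, as formalized by Fan et al.\ (2025). It therefore needs a growing number of discoveries. Zhang (2026) shows that the threshold can fail badly under dependence, even for pairwise uncorrelated scores, and gives corrections that use information on the joint law of the signs.

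\subsection{Dynamic Factor Models}
Yang and Du (2023) bring the symmetry approach to time series. They allow $F_t=(F_{o,t}^\top,F_{c,t}^\top)^\top$ and $\me_t$ to be causal processes, which we write as
\begin{equation}\label{causal}
(F_t,\me_t)=g_n(\varepsilon_t,\varepsilon_{t-1},\ldots),\qquad \{\varepsilon_t\}_{t\in\mathbb Z}\ \text{i.i.d.}
\end{equation}
This class contains ARMA, GARCH and Volterra models. Their procedure needs no estimate of the long-run variances $\sigma_i^2$. Their Theorem~2, which to our knowledge is the best available result for it, asserts asymptotic FDR control when there are $d>8$ moments and
\begin{equation}\label{old}
p=o(n^{d/4-1}),\qquad 2\max_i\sigma_i^2\log(p/\eta_p)\le(1/2-\epsilon)\min_i\sigma_i^2\log n,
\end{equation}
where $\eta_p$ is the number of strong signals. The second condition forces $\eta_p\ge pn^{-1/4}$. It excludes the case in which few funds or none are skilled, and it cannot be checked before testing.

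\subsection{Main Results and Contributions}
We keep the procedure unchanged and ask whether it is valid for every configuration of signals, and for which $p$. Our positive results hold for $d>4$ and
\begin{equation}\label{range}
p=o\{n^{d/2-2}(\log n)^d\},
\end{equation}
which doubles the exponent in \eqref{old}.

Theorem~\ref{thm:fdr} has three parts. First, the FDP is controlled once the number of strong signals dominates the spectral norm of the long-run correlation matrix. When that norm is bounded, the number may diverge arbitrarily slowly. Second, under weak correlation and with no lower bound on the number or size of the signals, the FDR is controlled at all nominal levels away from one critical value. Third, there is no exceptional level if $p_1=n^{o(1)}$, which includes the global null, or if the long-run variances are equal and $p_1=o(p)$.

Theorem~\ref{thm:sharp} gives converses. Without signals, \eqref{range} cannot be relaxed even from $o(\cdot)$ to $O(\cdot)$. The FDR can exceed the nominal level at the critical value, so validity for all sparse means at all levels is false. Moreover, the bias caused by the latent factors must be smaller than Yang and Du assume; their theorem does not hold as stated without such a correction.

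The proofs rest on a Gaussian coupling for exceedance counts (Theorem~\ref{thm:couple}). It has small relative error for large counts and, up to a small shift of the level, is exact for small counts. This is why conditions on correlations suffice here, in contrast with the general scores of Zhang (2026). The coupling adapts the smooth maximum technique of Chernozhukov et al.\ (2013). When there are few discoveries, we combine it with a Gaussian reflection and the leave-one-out argument of Barber et al.\ (2020). The approximate independence of very high exceedances was used in multiple testing by Hall and Wang (2010). Moment-dependent limits on the dimension for maxima of sample means appear in Zhang and Wu (2017) and Kock and Preinerstorfer (2023).

\subsection{Organization of the Paper}
Section~\ref{sec:method} recalls the procedure, and Section~\ref{sec:theory} states the results. Section~\ref{sec:ext} removes the exceptional level by randomization, and Section~\ref{sec:concl} concludes. The proofs are in the appendix.

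We write $|v|_s$ for the $\ell_s$ norm of a vector and $\|Y\|_s=(\E|Y|^s)^{1/s}$. For a matrix $A$, the symbols $\|A\|$, $\|A\|_{\max}$ and $\|A\|_\infty$ denote the spectral norm, the largest absolute entry and the largest absolute row sum. The projection on its column space is $\cH(A)$, and $\cQ(A)=I-\cH(A)$. Throughout, $\ell=\log p$ and $q=d/2$. The positive constants $c$ and $C$ do not depend on $n$ and may vary between occurrences. ``With high probability'' (w.h.p.) means with probability tending to one. The model may change with $n$, while $r_o$ and $r_c$ are fixed, known, and possibly zero.

\section{Methodology}\label{sec:method}
This section describes the method of Yang and Du (2023). Let $n=2N$, and let $\mathcal D_1$ and $\mathcal D_2$ be the first and last $N$ time points.

\subsection{Estimation of $\mu$}
Let $X\in\mathbb R^{p\times N}$ and $F_o\in\mathbb R^{N\times r_o}$ contain the data of one half.

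\textbf{Step I: Time series regression.} Regress each row of $X$ on $(\mathbf 1,F_o)$. The intercepts are $Xw_o$, where $w_o$ is the vector in the column space of $(\mathbf 1,F_o)$ with $\mathbf 1^\top w_o=1$ and $F_o^\top w_o=0$. The residual matrix is $R=X\cQ((\mathbf 1,F_o))$.

\textbf{Step II: PCA.} Take the $r_c$ leading unit eigenvectors of $RR^\top$ as the columns of $\wh B/\sqrt p$.

\textbf{Step III: Cross-sectional regression.} Set $\wh\mu=\cQ(\wh B)Xw_o$.

\subsection{Multiple Testing Procedure via Sample-splitting}
Let $\wh\mu^{(k)}$ be the estimate from $\mathcal D_k$. Put $T^{(k)}=\sqrt N\wh\mu^{(k)}$ and $T_i=T_i^{(1)}T_i^{(2)}$. Define the four counts
\[
V_0^\pm(x)=\#\{i\in\cI_0:\pm T_i\ge x\},\qquad V_1^\pm(x)=\#\{i\in\cI_1:\pm T_i\ge x\},
\]
and let $V^\pm=V_0^\pm+V_1^\pm$. For a fixed nominal level $\beta\in(0,1)$, call $x>0$ \emph{admissible} if
\[
1+V^-(x)\le\beta V^+(x).
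\]
The threshold $L$ is the smallest admissible value among the $|T_i|$, with $L=\infty$ if there is none. We reject $H_{0i}$ when $T_i\ge L$, so that $\FDP=V_0^+(L)/\{V^+(L)\vee1\}$. Yang and Du write $L$ as an infimum over $x>0$, which gives the same rejections when the $|T_i|$ are distinct and nonzero.

\section{Theoretical Results}\label{sec:theory}
\subsection{Concentration Inequalities for Causal Processes}
For a causal process $U_t$, let $U_t^{(l)}$ be its value when $\varepsilon_{t-l}$ is replaced by an independent copy (Wu, 2005). Let $U_t^{[m]}=\E(U_t\mid\varepsilon_t,\ldots,\varepsilon_{t-m+1})$, with $U_t^{[0]}=\E U_t$. We fix
\[
d>4,\qquad \alpha>1/2-2/d,\qquad \nu=\alpha-1/2+1/q>0 .
\]

\begin{prop}\label{prop:conc}
Let $U_t\in\mathbb R^P$, $P\ge2$, be a centered stationary causal process such that, for all $j\ge0$,
\[
\sum_{l\ge j}\big\||U_0-U_0^{(l)}|_d\big\|_q\le A(1+j)^{-\alpha},\qquad
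\max_i\sum_{l\ge j}\|U_{i,0}-U_{i,0}^{(l)}\|_q\le C(1+j)^{-\alpha}.
\]
Let $\mathcal D$ be any set of $k$ time points, $m\in\{0,1,2,4,8,\ldots\}$, and $S_m=\sum_{t\in\mathcal D}(U_t-U_t^{[m]})$. Then
\begin{itemize}
\item[(i)] $\||S_m|_d\|_q\le CA\sqrt k\,(1+m)^{-\alpha}$ and $\max_i\|S_{m,i}\|_q\le C\sqrt k\,(1+m)^{-\alpha}$;
\item[(ii)] $\E|S_m|_\infty\le C(1+m)^{-\nu}(\sqrt{k\log P}+Ak^{1/q}\log P)$;
\item[(iii)] $\PP(|S_m|_d>y)\le C_s\{k(A/y)^q+(A\sqrt k/y)^s\}$ for all $y>0$ and $s\ge q$.
\end{itemize}
\end{prop}

\begin{rmk}
These are variants of the inequalities of Liu et al.\ (2013) and Zhang and Wu (2017), with the same dyadic proof. The product of an error and a factor has only $d/2$ moments, and a union bound over coordinates leads to the first condition in \eqref{old}. However, the factor is common to all coordinates, so in the $\ell_d$ norm the product satisfies the hypothesis with $A=Cp^{1/d}$ rather than $Cp^{2/d}$. This is the source of the doubled exponent.
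\end{rmk}

\subsection{Gaussian Coupling for the Counts}
Let $\mu_F$ and $\Sigma_F$ be the mean and covariance matrix of $F_t$, and let $\Sigma_\me=\mathrm{cov}(\me_t)$. Define
\[
\xi_t=\me_t\{1-(F_t-\mu_F)^\top\Sigma_F^{-1}\mu_F\},\qquad \Sigma=\sum_{t\in\mathbb Z}\E(\xi_0\xi_t^\top).
\]
Put $\sigma_i^2=\Sigma_{ii}$ and $\bar\sigma=\max_i\sigma_i$, and let $\Gamma=(\Sigma_{ij}/\sigma_i\sigma_j)$ be the long-run correlation matrix. Finally, let
\[
a=\sqrt N\cQ(B_c)\mu,\qquad b_n=\sqrt N|\cH(B_c)\mu|_\infty .
\]
Thus $b_n$ is the bias created by Step III, and $|a_i|\le b_n$ on $\cI_0$. It is zero when $r_c=0$.

\begin{assump}\label{A}
Models \eqref{model} and \eqref{causal} hold, $\E\me_t=0$, $\E(\me_tF_t^\top)=0$, $\lambda_{\min}(\Sigma_F)\ge c$, and $\min_i\sigma_i\ge c$.
\end{assump}

\begin{assump}\label{B}
Every coordinate $Y_t$ of $(F_t,\me_t)$ satisfies $\|Y_t\|_d\le C$ and $\|Y_t-Y_t^{(l)}\|_d\le\delta_l$, where $\sum_{l\ge j}\delta_l\le C(1+j)^{-\alpha}$ for all $j\ge0$.
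\end{assump}

\begin{assump}\label{C}
If $r_c\ge1$, then $\lambda_{\min}(B_c^\top B_c)\ge cp$, $\|B_c\|_{\max}\le C$, $|\mu|_1\le Cpn^{-c}$, and $\|\Sigma_\me\|_\infty\le Cpn^{-\chi}$ for some $\chi>1-2/d$.
\end{assump}

\begin{assump}\label{D}
The dimension satisfies $p\ge n^c$ and \eqref{range}.
\end{assump}

These assumptions imply $\bar\sigma\le C$ and $\ell\asymp\log n$.

\begin{prop}\label{prop:lin}
Under Assumptions \ref{A}--\ref{D}, for $k=1,2$,
\[
\Big|T^{(k)}-a-N^{-1/2}\sum_{t\in\mathcal D_k}\xi_t\Big|_\infty=O_p(n^{-c}).
\]
\end{prop}

Near the end of the range \eqref{range}, a few coordinates of this sum can be far larger than $\sqrt\ell$, so its maximum need not be approximately Gaussian. The next theorem collects these large contributions in a vector of jumps that is independent of the Gaussian part.

\begin{thm}\label{thm:couple}
Suppose that Assumptions \ref{A}--\ref{D} hold, and let $\epsilon=\epsilon_n\to0$ with $\epsilon=n^{-o(1)}$. On an enlarged probability space there are random vectors $J^{(1)},J^{(2)},Z^{(1)},Z^{(2)}\in\mathbb R^p$ with the following properties.
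\begin{itemize}
\item[(i)] $Z^{(1)}$ and $Z^{(2)}$ are i.i.d.\ $N(0,\Sigma)$ and are independent of $(J^{(1)},J^{(2)})$.
\item[(ii)] $J_i^{(1)}J_i^{(2)}=0$ for every $i$. The vector $J=J^{(1)}+J^{(2)}$ satisfies $\max_i\PP(J_i\ne0)\to0$ and $|J|_d\le\varsigma_n\ell$ for a deterministic sequence $\varsigma_n\to0$.
\item[(iii)] Let $\wt T_i=\prod_{k=1}^2(a_i+J_i^{(k)}+Z_i^{(k)})$. Let $V$ be any of the four counts, and let $\wt V$ be the same count for $\wt T$. Then w.h.p., for all $0<x\le\ell^2$,
\begin{equation}\label{sandwich}
(1-\epsilon)\wt V(x+\epsilon)-\epsilon\le V(x)\le(1+\epsilon)\wt V(x-\epsilon)+\epsilon .
\end{equation}
\end{itemize}
\end{thm}

\subsection{FDR Control Theory}
When no signals are guaranteed, we use the following condition.

\begin{assump}\label{Ecor}
$\|\Gamma\|=n^{o(1)}$, $\max_{i\ne j}|\Gamma_{ij}|\le\rho$ for a constant $\rho<1$, and $b_n^2\log p\to0$.
\end{assump}

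Let $M_0^\pm$, $M_1^\pm$ and $M^\pm$ be the expected counts for the statistics $(a_i+Z_i^{(1)})(a_i+Z_i^{(2)})$. Take any sequence $K=K_n=n^{o(1)}$ with $K/(\|\Gamma\|+\ell^{2d})\to\infty$, and define the \emph{critical level}
\[
\beta_n^*(K)=\inf\Big\{\frac{M^-(x)}{M^+(x)}:\ 0<x\le\ell^2,\ M^+(x)+M^-(x)\ge K\Big\}.
\]
It does not depend on $\beta$. Roughly, it is the smallest nominal level at which the procedure makes a number of discoveries of order $K$ or more.

\begin{thm}\label{thm:fdr}
Suppose that Assumptions \ref{A}--\ref{D} hold.
\begin{itemize}
\item[(a)] Let $\eta=\eta_n$ be integers with $\|\Gamma\|=o(\eta)$, $\eta=o(p)$ and $b_n^2\log(p/\eta)\to0$. If at least $\eta$ indices satisfy $\sqrt N|\mu_i|\ge3\bar\sigma\sqrt{\log(p/\eta)}$, then $\FDP\le\beta+o_p(1)$, and hence $\limsup\FDR\le\beta$.
\item[(b)] Under Assumption \ref{Ecor}, $\limsup\FDR\le\beta$ whenever $\liminf|\beta_n^*(K)-\beta|>0$. Without the latter condition, $\limsup\FDR\le\beta(2-\beta)$.
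\item[(c)] Under Assumption \ref{Ecor}, $\limsup\FDR\le\beta$ for every $\beta\in(0,1)$ if $p_1\le n^{o(1)}$, or if $\sigma_1=\cdots=\sigma_p$ and $p_1=o(p)$.
\end{itemize}
\end{thm}

\begin{rmk}
We compare the remaining hypotheses with those of Yang and Du (2023), who let each error be correlated with at most $N_p^*=o(p/n)$ errors and assume $|\mu|_2=o(\sqrt{p/n})$. These conditions imply $p\ge n$ and our bounds on $|\mu|_1$ and $\|\Sigma_\me\|_\infty$. If each series $\xi_{i,t}$ is correlated with at most $N_p^*$ series, then $\|\Gamma\|\le N_p^*$, so $\|\Gamma\|=o(\eta)$ corresponds to their condition $N_p^*=o(\eta_p)$. We state explicitly that the loadings are bounded and that the variances are bounded below. Assumption \ref{B} and their conditions on serial dependence are not nested; $\alpha=1/2$ always suffices here. Finally, their assumptions give only $b_n\to0$. Theorem~\ref{thm:sharp}(iii) shows that this is not enough.
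\end{rmk}

We outline the proof of (b). Let $x_*$ be the level with $K$ expected exceedances. Below $x_*$ all counts obey a law of large numbers. Above $x_*$, \eqref{sandwich} reproduces the ordered signs of $\wt T$ exactly. There, a reflection of the Gaussian vector changes the sign of one null statistic and almost always preserves the rest of the ordered pattern. This replaces the coin-flip property. Each regime contributes at most $\beta$, and away from $\beta_n^*$ only one of them occurs w.h.p.

\subsection{Sharpness}
\begin{thm}\label{thm:sharp}
Fix $\beta\in(0,1)$.
\begin{itemize}
\item[(i)] Let $d>4$, $\vartheta<1/2$ and $p\ge cn^{d/2-2}(\log n)^d$. There are models with i.i.d.\ observations and $\mu=0$ that satisfy Assumptions \ref{A}--\ref{C} and \ref{Ecor}, and for which $\liminf\FDR\ge\vartheta$.
\item[(ii)] Let $w=2^{-\lceil1/\beta\rceil}$. There are models satisfying Assumptions \ref{A}--\ref{Ecor}, with $\Gamma=I$, $b_n=0$ and $p_1=o(p)$, for which $\liminf\FDR\ge\beta+(1-\beta)w(1-w)$.
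\item[(iii)] There are Gaussian models with i.i.d.\ observations that satisfy all hypotheses of Theorem~2 of Yang and Du (2023), and for which $b_n\to0$ and $\FDR\to1$.
\end{itemize}
\end{thm}

\begin{rmk}
The condition $\rho<1$ cannot be dropped either. Suppose that $\mu=0$ and that the series form independent groups of $\lceil1/\beta\rceil$ identical Gaussian white noises. The group with the largest $|T_i|$ is positive with probability $1/2$, so $\FDR\ge1/2$. See Zhang (2026) for related examples.
\end{rmk}

\section{Extension}\label{sec:ext}
Since there is only one exceptional level, an arbitrarily small randomization removes it. For example, one may draw the level uniformly from $[0.099,0.101]$ when the target is $0.1$.

\begin{cor}
Suppose that Assumptions \ref{A}--\ref{Ecor} hold. Draw the nominal level, independently of the data, from a fixed distribution on $(0,1)$ that has mean $\beta$ and no atoms. Then $\limsup\FDR\le\beta$.
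\end{cor}

\begin{proof}
Every subsequence has a further subsequence along which $\beta_n^*(K)$ converges in $[0,\infty]$. Along it, Theorem~\ref{thm:fdr}(b) gives control at all levels but one. Apply the reverse Fatou lemma.
\end{proof}

\section{Conclusions}\label{sec:concl}
Two questions remain open. First, the range \eqref{range} is sharp for parts (b) and (c) of Theorem~\ref{thm:fdr}, but we have not shown that it is sharp for part (a), where many signals may dilute a few outliers. Second, our results concern the unnormalized statistics. Dividing by estimated long-run variances should lead to the equal-variance case of part (c), and it may also permit larger dimensions.

\appendix
\section{Proof of Proposition \ref{prop:conc}}
We use two published inequalities. For martingale differences $D_j\in\mathbb R^P$ and $s\ge2$, Theorem 4.1 of Pinelis (1994), applied in the 2-smooth space $\ell_d$, gives
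\begin{equation}\label{pinelis}
\E\Big|\sum D_j\Big|_d^s\le C_{s,d}\Big[\E\Big(\sum\E_{j-1}|D_j|_d^2\Big)^{s/2}+\sum\E|D_j|_d^s\Big].
\end{equation}
For independent centered $D_j$, Lemma 8 of Chernozhukov et al.\ (2015) gives
\begin{equation}\label{cck}
\E\Big|\sum D_j\Big|_\infty\le C\Big(\log P\,\max_i\sum_j\E D_{j,i}^2\Big)^{1/2}+C\log P\,\big\|\max_j|D_j|_\infty\big\|_2 .
\end{equation}

For fixed $l$, the variables $U_t^{[l+1]}-U_t^{[l]}$ are martingale differences in reversed time. By Jensen's inequality, their norms are at most those of $U_0-U_0^{(l)}$. Inequality \eqref{pinelis} implies $\||\sum D_j|_d\|_q^2\le C\sum\||D_j|_d\|_q^2$. Applying this to the vector and to each coordinate, and summing over $l\ge m$, proves (i).

For $l\in\{0,1,2,4,\ldots\}$, let $l'$ be the next element and put $w_l=(1+l)^{-\nu}$. Then $S_m$ is the sum of $S_l-S_{l'}$ over such $l\ge m$. Cut the time axis into intervals of length $l'$, and let $D_j$ be the part of $S_l-S_{l'}$ from the $j$th interval. The $D_j$ with odd $j$ are independent, and so are those with even $j$. By (i),
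\[
\sum\E|D_j|_d^q\le Ck(Aw_l)^q,\qquad \sum\E|D_j|_d^2\le Ck(Aw_l)^2,\qquad \max_i\sum\E D_{j,i}^2\le Ckw_l^2 .
\]
Now \eqref{cck} and a geometric sum over $l$ give (ii).

For independent centered $D_j$ we also have
\[
\PP\Big(\Big|\sum D_j\Big|_d>y\Big)\le C_sy^{-q}\sum\E|D_j|_d^q+C_s\Big(y^{-2}\sum\E|D_j|_d^2\Big)^{s/2}.
\]
Indeed, we may assume that $y^{-q}\sum\E|D_j|_d^q\le1/2$. Truncation at $|D_j|_d\le y$ then changes the mean of the sum by at most $y/2$, and we apply \eqref{pinelis} to the centered truncated terms. Using this bound with $cy\sqrt{w_l}$ in place of $y$ and summing over $l$ proves (iii). \qed

\medskip
Put $\lambda=p^{1/d}n^{1/q-1/2}$, so that \eqref{range} reads $\lambda=o(\ell)$. Let $Y_t$ be a scalar process obeying the bounds of Assumption \ref{B} up to constants. By H\"older's inequality, the centered version of $(1,F_t,\me_t)Y_t$ satisfies Proposition~\ref{prop:conc} with $A=Cp^{1/d}$. For such processes, including $\xi_t$, and for $k\le n$, part (ii) becomes
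\begin{equation}\label{maxb}
\E|S_m|_\infty\le o(\sqrt n\,\ell^2)\,(1+m)^{-\nu}(k/n)^{1/q}.
\end{equation}

\section{Proofs of Proposition \ref{prop:lin} and Theorem \ref{thm:couple}}
\subsection{Proof of Proposition \ref{prop:lin}}
Fix one half. Let $\me\in\mathbb R^{p\times N}$ be its error matrix, $D=(\mathbf 1,F_o,F_c)$ and $\wh\Omega=D^\top D/N$. Then $\wh\Omega=\E\wh\Omega+O_p(n^{-1/2})$, and the eigenvalues of $\E\wh\Omega$ lie in $[c,C]$. By \eqref{maxb}, $\|\me D\|_{\max}=O_p(\sqrt n\ell^2)$. The intercept weights for the regression on $D$ are $w=D\wh\Omega^{-1}e_1/N$. Since $\xi_t=\me_t(1,F_t^\top)(\E\wh\Omega)^{-1}e_1$,
\begin{equation}\label{oracle}
\Big|\sqrt N\me w-N^{-1/2}\sum\xi_t\Big|_\infty=O_p(\ell^2n^{-1/2}).
\end{equation}
If $r_c=0$, then $\wh\mu=\mu+\me w$ and the proof is complete. Assume that $r_c\ge1$.

\emph{Step 1: three bounds.} Let $f=\me^\top B_c/p$. We claim that
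\begin{equation}\label{three}
\max_i|\me_{i,\cdot}|_2^2=O_p(n),\quad \frac{\|\me\|^2}{Np}=O_p(n^{-1/2}),\quad \|D^\top f\|_{\max}+\|\me f\|_{\max}=O_p(n^{1/2-c}).
\end{equation}
For the first bound, apply Proposition~\ref{prop:conc}(ii) to the centered squares with $A=Cp^{2/d}$, and note that $p^{2/d}n^{2/d}\ell=o(n)$. For the second, $\|\Sigma_\me\|\le Cpn^{-\chi}$ with $\chi>1/2$. Each entry of $\me\me^\top/N-\Sigma_\me$ has variance $O(1/n)$, so this matrix has Frobenius norm $O_p(pn^{-1/2})$.

For the third, let $f_t$ be a coordinate of $B_c^\top\me_t/p$, and let $U_t=(1,F_t,\me_t)f_t$. The process $f_t$ obeys Assumption \ref{B} up to constants. Also $\|f_t\|_2^2\le Cn^{-\chi}$ and $|\E U_t|_\infty\le Cn^{-\chi}$. H\"older's inequality and interpolation between $L^2$ and $L^d$ give
\[
\||U_t|_d\|_2\le Cp^{1/d}\|f_t\|_{2d/(d-2)}\le C\ell\, n^{(d-4)/(2d)}\,n^{-\chi(d-4)/(2d-4)}\le Cn^{-c_1}
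\]
for some $c_1\in(0,1)$, because $\chi>(d-2)/d$. Take a power of two $m\asymp n^{c_1}$. Splitting into residue classes modulo $m$ and using \eqref{pinelis}, we get $\||\sum(U_t^{[m]}-\E U_t)|_d\|_2\le C\sqrt{nm}\,n^{-c_1}$. The sum of $U_t-U_t^{[m]}$ is bounded by \eqref{maxb}. This proves \eqref{three}.

\emph{Step 2: the loadings.} Let $W=\cQ((\mathbf 1,F_o))F_c$ and $S=W^\top W/N$. The matrix $S$ is a Schur complement in $\wh\Omega$, so w.h.p.\ its eigenvalues lie in $[c,C]$. Put
\[
\wt B=B_c+\me W(W^\top W)^{-1},\qquad \Delta=\me\cQ(D)\me^\top/(Np).
\]
The matrix $\wt B-B_c$ consists of the last $r_c$ columns of $\me D\wh\Omega^{-1}/N$, so $\|\wt B-B_c\|_{\max}=O_p(\ell^2n^{-1/2})$. Since $R=\wt BW^\top+\me\cQ(D)$ and $\cQ(D)W=0$,
\[
RR^\top/(Np)=\wt BS\wt B^\top/p+\Delta,\qquad \|\Delta\|=O_p(n^{-1/2}).
\]
Let $\wh\Lambda$ be the diagonal matrix of the $r_c$ leading eigenvalues, which w.h.p.\ lie in $[c,C]$. With $H=S\wt B^\top\wh B/p$ we have $\wh B\wh\Lambda=\wt BH+\Delta\wh B$. Multiplication by $\wh B^\top/p$ gives $\wh\Lambda=H^\top S^{-1}H+o_p(1)$, so $H$ and $H^{-1}$ are $O_p(1)$. The matrix $\check B=\wh B\wh\Lambda H^{-1}$ has the same column space as $\wh B$, and
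\[
\check B-\wt B=\Delta\wh BH^{-1}=\{\Delta B_c+\Delta(\check B-B_c)\}H\wh\Lambda^{-1}H^{-1}.
\]
The first equality yields $\|\check B-B_c\|=O_p(\ell^2\sqrt{p/n})$. By \eqref{three}, the rows of $\Delta$ have Euclidean norms $O_p(p^{-1/2}n^{-1/4})$ uniformly. Hence $\|\Delta(\check B-B_c)\|_{\max}=O_p(\ell^2n^{-3/4})$. Moreover, $\Delta B_c=\me f/N-\me D\wh\Omega^{-1}D^\top f/N^2$. Therefore
\begin{equation}\label{load}
\|\check B-\wt B\|_{\max}=O_p(n^{-1/2-c}),\qquad \|\cH(\check B)-\cH(B_c)\|_{\max}=O_p(\ell^2n^{-1/2}/p).
\end{equation}

\emph{Step 3: the estimator.} Let $\wh\gamma=F_c^\top w_o=O_p(1)$. Then $w=w_o-W(W^\top W)^{-1}\wh\gamma$, since the right side lies in the column space of $D$ and is mapped to $e_1$ by $D^\top$. Thus $Xw_o=\mu+\wt B\wh\gamma+\me w$, and
\[
\wh\mu=\cQ(\check B)\{\mu+\me w+(\wt B-\check B)\wh\gamma\}.
\]
By \eqref{load} and $\|\cH(B_c)\|_{\max}\le C/p$,
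\[
\sqrt N|\wh\mu-\cQ(B_c)(\mu+\me w)|_\infty=O_p(\ell^2|\mu|_1/p+n^{-c}).
\]
Finally, $\cH(B_c)\me w=B_c(B_c^\top B_c/p)^{-1}f^\top w$ has entries that are uniformly $O_p(n^{-1/2-c})$, by \eqref{three}. Together with \eqref{oracle}, this proves the proposition. \qed

\subsection{Proof of Theorem \ref{thm:couple}}
By Proposition~\ref{prop:lin} and \eqref{maxb}, $|T^{(k)}-a|_\infty=o_p(\ell^2)$. The same holds for $J^{(k)}+Z^{(k)}$ under (i) and (ii). Hence, w.h.p., truncating each $a_i$ to $[-\ell^2,\ell^2]$ in $T^{(k)}$ and in $\wt T$ changes no count at levels $|x|\le\ell^2+1$. We make this truncation.

\emph{Step 1: independent blocks.} Take a power of two $m\asymp n^{1/d}$. In each half, form $h=\lfloor N/(m^2+m)\rfloor$ blocks of length $m^2$, each preceded by a gap of length $m$. Let $Y_j$ be the sum of $N^{-1/2}\xi_t^{[m]}$ over block $j$. The $2h$ vectors $Y_j$ are i.i.d.\ copies of a vector $Y$. Only $O(n/m)$ time points lie outside the blocks. By \eqref{maxb}, $T^{(k)}-a$ is within $O_p(n^{-c})$ in $\ell_\infty$ of the sum of the $Y_j$ in half $k$.

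Write $Y(i)$ for the coordinates of $Y$. Proposition~\ref{prop:conc}(i) gives
\begin{equation}\label{Ymom}
\|Y(i)\|_q\le Ch^{-1/2},\qquad \||Y|_d\|_q\le C\lambda n^{-1/d},\qquad \|h\,\E YY^\top-\Sigma\|_{\max}\le Cn^{-c}.
\end{equation}
The last bound also uses $|\E\xi_{i,0}\xi_{j,t}|\le C\sum_l\delta_l\delta_{l+|t|}$, which follows from the same martingale decomposition, and $hm^2/N=1+O(1/m)$. Put
\[
\Lambda=\ell^6\epsilon^{-3},\qquad u=\Lambda^{-4}=n^{-o(1)}.
\]
Proposition~\ref{prop:conc}(iii) with large $s$ gives
\begin{equation}\label{Ytail}
\PP(|Y|_d>y)\le Ch^{-1}(\lambda/y)^q+n^{-2},\qquad y\ge u .
\end{equation}
Call block $j$ \emph{bad} if $|Y_j|_d>u$. This has probability $\pi_b\le n^{o(1)}/h$. Since $\lambda=o(\ell)$, w.h.p.\ no block has $|Y_j|_d>\ell$.

\emph{Step 2: the jumps.} Let $v=n^{-c_0}$ for a small constant $c_0>0$. Say that block $j$ \emph{hits} coordinate $i$ if $u<|Y_j|_d\le\ell$ and $|Y_j(i)|>v$. Let $\pi_i$ be the probability of this event. A block hits at most $(\ell/v)^d$ coordinates, so
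\[
\max_i\pi_i\le Ch^{-q/2}v^{-q},\qquad \sum_i\pi_i\le\pi_b(\ell/v)^d .
\]
As $q>2$, we can choose $c_0$ so that $h\max_i\pi_i\to0$ and $h^2\sum_i\pi_i^2\to0$. Then w.h.p.\ no coordinate is hit twice. Let $J_i^{(k)}$ be the sum of $Y_j(i)$ over the blocks of half $k$ that hit $i$. When no coordinate is hit twice,
\[
|J|_d^d\le\sum_j|Y_j|_d^d\,1(u<|Y_j|_d\le\ell).
\]
By \eqref{Ytail}, the right side has mean at most $C\lambda^q\ell^{d-q}+o(1)=o(\ell^d)$. Choose $\varsigma_n\to0$ slowly. Reset $J^{(1)}$ and $J^{(2)}$ to zero if there is a double hit or if $|J|_d>\varsigma_n\ell$, an event of vanishing probability. This gives (ii). W.h.p., the sum of the bad blocks in half $k$ differs from $J^{(k)}$ in $\ell_\infty$ by at most $v$ times their number, which is $O_p(n^{-c})$.

Let $Y_j^\circ=Y_j$ for good blocks. For bad blocks, let $Y_j^\circ$ be a fresh draw from the law of $Y$ given $|Y|_d\le u$. The $Y_j^\circ$ are i.i.d.\ with this conditional law. They are independent of the positions and values of the bad blocks, and hence of the jumps. By \eqref{Ymom}, the fresh draws have total expected $\ell_d$ norm at most $Ch\pi_b\lambda n^{-1/d}\le Cn^{-c}$. Writing $S^{(k)}$ for the sum of the $Y_j^\circ$ in half $k$, we obtain
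\begin{equation}\label{decomp}
|T^{(k)}-a-J^{(k)}-S^{(k)}|_\infty=O_p(n^{-c}).
\end{equation}
By H\"older's inequality, the conditioning changes the first moments of $Y$ by at most $Ch^{-1/2}\pi_b^{1-1/q}$ and the second moments by at most $Ch^{-1}\pi_b^{1-2/q}$. Thus
\begin{equation}\label{match}
h|\E Y^\circ|_\infty+\|h\,\E Y^\circ Y^{\circ\top}-\Sigma\|_{\max}\le Cn^{-c},\qquad h\max_i\E|Y^\circ(i)|^3\le Cu .
\end{equation}

\emph{Step 3: smooth logarithmic counts.} Let $\kappa$ be a smooth function that is the identity on $[-2\ell^2,2\ell^2]$, is bounded by $3\ell^2$, and has its first three derivatives bounded by $C$. Let $\psi(y)=1/(1+e^{-y})$. For a count with index set $\cI$ and sign $s$, and a multiple $x$ of $\epsilon/4$ in $[-1,\ell^2+1]$, define
\[
\varphi(z)=\log\Big[1+\sum_{i\in\cI}\psi\Big(\frac{8\ell}{\epsilon}\big\{s\kappa(z_i^{(1)})\kappa(z_i^{(2)})-x\big\}\Big)\Big],\qquad z\in\mathbb R^{2p}.
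\]
If $|z|_\infty\le2\ell^2$ and $V_z$ is the count for the products $z_i^{(1)}z_i^{(2)}$, then
\begin{equation}\label{smooth}
(1-p^{-2})V_z(x+\epsilon/4)\le e^{\varphi(z)}-1\le V_z(x-\epsilon/4)+1/p .
\end{equation}
Collect these $O(\ell^2/\epsilon)$ functions in a vector $\boldsymbol\varphi$. Let $\zeta$ be a standard normal vector of the same length. For a Borel set $\mathcal B$, put $f(z)=\PP\{\boldsymbol\varphi(z)+(\epsilon/\ell)\zeta\in\mathcal B\}$.

Each $\varphi$ has the form $\log(1+\sum_ie^{g_i})$, where $g_i$ depends only on $(z_i^{(1)},z_i^{(2)})$. Its derivatives of order $j=1,2,3$ are bounded by $CH^j$, with $H=\ell^3/\epsilon$. Let $\omega_i=e^{g_i-\varphi}$. These weights sum to at most one, and $\omega_i(z+y)\le e^{CH|y|_\infty}\omega_i(z)$. Let $y$ be a direction supported on one half. The $j$th derivative of $\varphi$ along $y$ is a sum of products of $\omega$-weighted averages, of total degree $j$ in $y$. By Jensen's inequality, it is at most $CH^j(\sum_i\omega_i|y_i|^3)^{j/3}$ in absolute value. As a function of $\boldsymbol\varphi$, $f$ has $j$th partial derivatives bounded by $C(\ell/\epsilon)^j$. The chain rule now gives
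\[
\sum_i|\partial_if|\le C\Lambda,\qquad \sum_{i,j}|\partial_{ij}f|\le C\Lambda^2,
\]
and it bounds the remainder in the second-order expansion of $f(z+y)$ by
\begin{equation}\label{rem}
C\Lambda^3e^{CH|y|_\infty}\sum_i\bar\omega_i(z)|y_i|^3 .
\end{equation}
Here $\bar\omega_i$ is the average of the weights over the components of $\boldsymbol\varphi$, so $\sum_i\bar\omega_i\le1$.

\emph{Step 4: Lindeberg replacement.} Condition on the jumps, and replace the $Y_j^\circ$ one at a time by independent $N(0,\Sigma/h)$ vectors $Y_j'$. In each replacement, the increment is independent of the point of expansion, so only coordinatewise moments enter \eqref{rem}. We have $H|Y^\circ|_\infty\le Hu\le1$. Also
\[
\E e^{CH|Y'|_\infty}\le\big(\E e^{CH\ell|Y'|_\infty}\big)^{1/\ell}\le\big(2pe^{CH^2\ell^2/h}\big)^{1/\ell}\le C .
\]
By \eqref{match}, the total change in $\E f$ is at most $C\Lambda^2n^{-c}+C\Lambda^3(u+h^{-1/2})$. This tends to zero uniformly in $\mathcal B$ and in the jumps.

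Thus the laws of $\boldsymbol\varphi(z)+(\epsilon/\ell)\zeta$ at $z^{(k)}=a+J^{(k)}+S^{(k)}$ and at $z^{(k)}=a+J^{(k)}+Z^{(k)}$ are $o(1)$ apart in total variation, given the jumps. Couple them maximally, given the jumps; this preserves (i). Since $\zeta$ has $n^{o(1)}$ coordinates, $|\zeta|_\infty=o_p(\ell)$. Hence w.h.p.\ the two values of $\boldsymbol\varphi$ differ by at most $\epsilon/4$ in every coordinate. By \eqref{decomp}, w.h.p.\ each $T_i$ is within $\epsilon/4$ of $\prod_k(a_i+J_i^{(k)}+S_i^{(k)})$. Apply \eqref{smooth} at a grid point in $[x-3\epsilon/4,x-\epsilon/2]$ to get the upper bound in \eqref{sandwich}, and at one in $[x+\epsilon/2,x+3\epsilon/4]$ to get the lower bound. \qed

\section{Proof of Theorem \ref{thm:fdr}}
We use Theorem~\ref{thm:couple} with $\epsilon\le\ell^{-3}$ and keep the truncation $|a_i|\le\ell^2$, which changes expected counts on $(0,\ell^2]$ by $o(1)$. Put $G_i^{(k)}=Z_i^{(k)}/\sigma_i$ and $G_i=(G_i^{(1)},G_i^{(2)})$. Let $\PP_J$ and $\E_J$ be conditional on the jumps, and let $\wt M=\E_J\wt V$ for each count. All conditional bounds below are uniform in the jumps.

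\subsection{Auxiliary Lemmas}
The first lemma is standard.

\begin{lem}\label{lem:gauss}
For Borel sets $A_i\subset\mathbb R^2$, let $q_i=\PP(G_i\in A_i)$. Then
\[
\mathrm{var}\sum_i1(G_i\in A_i)\le\|\Gamma\|\sum_iq_i,\qquad \PP(G_i\in A_i,G_j\in A_j)\le(q_iq_j)^{1/(1+|\Gamma_{ij}|)}.
\]
\end{lem}

\begin{proof}
Expand the indicators in orthonormal bivariate Hermite polynomials. Distinct polynomials are uncorrelated. A polynomial of degree $k\ge1$, evaluated at $G_1,\ldots,G_p$, has covariance matrix $(\Gamma_{ij}^k)$. Its norm is at most $\|\Gamma\|$ by Schur's product theorem. The second bound is the two-function Gaussian hypercontractive inequality $\E f(G_i)g(G_j)\le\|f(G_i)\|_{1+r}\|g(G_j)\|_{1+r}$ with $r=|\Gamma_{ij}|$ (O'Donnell, 2014, Section 11.1).
\end{proof}

\begin{lem}\label{lem:anti}
Let $z\sim N(z_0,\tau^2I_2)$ with $z_0$ arbitrary and $c\le\tau\le C$. For $s=\pm1$, $x\in\mathbb R$ and $0<\delta\le1/(8\ell)$,
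\[
\PP(|sz_1z_2-x|\le\delta)\le C\ell\sqrt\delta\;\PP(sz_1z_2\ge x+\delta)+p^{-5}.
\]
\end{lem}

\begin{proof}
Discard the event $|z-z_0|_2>\tau\sqrt{10\ell}$, which has probability $p^{-5}$. Cover the remaining disc by a grid of squares of side $\ell^{-1/2}$. The density varies by a bounded factor on a square together with its eight neighbors. Within one square, the set $\{|sz_1z_2-x|\le\delta\}$ has area at most $4\sqrt\delta$, as one sees by treating $|z_1|\le\sqrt\delta$ and $|z_1|>\sqrt\delta$ separately. Suppose that the square contains a point $z$ of this set. For every $y$ with $|y|_\infty\le\ell^{-1/2}$ and $sy_1y_2\ge1/(4\ell)$, one of the points $z\pm y$ has signed product at least $x+\delta$. Such points fill an area of at least $c/\ell$ in the nine squares. Sum over the squares.
\end{proof}

\begin{lem}\label{lem:lln}
Under Assumptions \ref{A}--\ref{D}, if $\kappa_n/\|\Gamma\|\to\infty$, then each count satisfies
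\[
\sup_{0<x\le\ell^2}\frac{|V(x)-\wt M(x)|}{\wt M(x)+\kappa_n}=o_p(1).
\]
Moreover, $\wt M(x)=\{1+o(1)\}M(x)+O(\ell^{2d})$ uniformly on $(0,\ell^2]$.
\end{lem}

\begin{proof}
Fix $\delta>0$. The function $\wt M$ is continuous and monotone. Choose points in $[-\infty,\infty]$ at which $\wt M+\kappa_n$ takes the values $(1+\delta)^j\kappa_n$, $j\ge0$, together with the endpoint $-\infty$. By Lemma~\ref{lem:gauss} and Chebyshev's inequality, $|\wt V-\wt M|\le\delta(\wt M+\kappa_n)$ at all these points, except with probability $C_\delta\|\Gamma\|/\kappa_n$. Monotonicity gives the first claim for $\wt V$, uniformly on $\mathbb R$. Lemma~\ref{lem:anti} gives $\wt M(x-\epsilon)\le\{1+o(1)\}\wt M(x+\epsilon)+p^{-4}$, and \eqref{sandwich} transfers the claim to $V$.

At most $\ell^{2d}$ coordinates have $|J_i|>1/\ell$. For the others, the jump changes the Gaussian density by a factor $1+O(\ell^{-1/2})$ outside a set of probability $p^{-5}$. This proves the second claim.
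\end{proof}

We record three more facts, valid when $b_n\to0$. For $i\in\cI_0$, choose $k$ with $J_i^{(k)}=0$ and put $u_i=a_i/\sigma_i$. Define the reflection
\[
\tau_i:\quad G^{(k)}\mapsto G^{(k)}-2(G_i^{(k)}+u_i)\Gamma_{\cdot,i},
\]
with the other half unchanged. It is an involution that sends $\wt T_i$ to $-\wt T_i$. It fixes $G^{(k)}-G_i^{(k)}\Gamma_{\cdot,i}$, which is independent of $G_i^{(k)}$. Hence, for $f\ge0$,
\begin{equation}\label{reflect}
\E_Jf(\tau_iG)=\E_J\big[f(G)\exp\{-2u_i(G_i^{(k)}+u_i)\}\big].
\end{equation}
Restricting to $|G_i^{(k)}|\le2\sqrt y$ for some $y\ge1$, we obtain
\begin{equation}\label{sym}
\wt M_0^+(x)\le e^{Cb_n\sqrt y}\,\wt M_0^-(x)+2pe^{-2y},
\end{equation}
and the same bound holds for $M_0^\pm$. Finally, let $\cI_{00}=\{i\in\cI_0:|J_i|\le1\}$. For $x\ge c\ell$,
\begin{equation}\label{nulltail}
\max_{i\in\cI_{00}}\PP_J(|\wt T_i|\ge x)\le e^{-(\sqrt{2x}-2)^2/(2\bar\sigma^2)},\qquad \sum_{i\in\cI_0\setminus\cI_{00}}\PP_J(|\wt T_i|\ge x)=o(1).
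\end{equation}
The first bound follows from $|z_1z_2|\le|z|_2^2/2$. For the second, only one half carries a jump, so
\[
|\wt T_i|\le|J_i|(1+|Z_i^{(k)}|)+(1+|Z_i^{(1)}|)(1+|Z_i^{(2)}|).
\]
Hence $\PP_J(|\wt T_i|\ge x)\le C|J_i|^d/\ell^d+Cp^{-c}$. There are at most $\ell^d$ such indices, and $|J|_d\le\varsigma_n\ell$.

\subsection{Proof of Part (a)}
Take $\epsilon=\ell^{-3}$, $y=\log(p/\eta)\to\infty$ and $x_0=4\bar\sigma^2y$. A strong signal has $|a_i|\ge3\bar\sigma\sqrt y-b_n$, and it carries a jump with probability $o(1)$. So $\PP(\wt T_i\ge x_0+1)\to1$ uniformly over these signals. Markov's inequality and \eqref{sandwich} give $V^+(x_0)\ge\eta/2$ w.h.p. By Lemma~\ref{lem:lln} with $\kappa_n=\eta$ and by \eqref{sym}, uniformly over admissible $x\le x_0$,
\[
V_0^+(x)\le\{1+o_p(1)\}V_0^-(x)+o_p(\eta)\le\{\beta+o_p(1)\}V^+(x).
\]
This bounds the FDP whenever some $x\le x_0$ is admissible.

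If $\eta\le\sqrt p$, then $x_0\ge2\bar\sigma^2\ell$. By \eqref{nulltail} and \eqref{sandwich}, $V_0^+(x_0)=0$ w.h.p., so larger thresholds give $\FDP=0$. If $\eta>\sqrt p$, use $(a_i+Z_i^{(1)})(a_i+Z_i^{(2)})\ge-(Z_i^{(1)}-Z_i^{(2)})^2/4$. This gives $M^-(x_0)\le2pe^{-4y}=o(\eta)$. By Lemma~\ref{lem:lln}, $V^-(x_0)=o_p(\eta)$, so $x_0$ is admissible w.h.p. \qed

\subsection{Proof of Part (b)}
Take $\epsilon=K^{-12}$. Let $x_*$ be the largest $x\le\ell^2$ with $M^+(x)+M^-(x)\ge K$. A shift increases the absolute value of a centered normal variable stochastically. Hence $M^+(x)+M^-(x)\ge\sum_i\PP(|Z_i^{(1)}|\ge\sqrt x)^2\ge cpe^{-Cx}$, and so $x_*\ge c\ell$. Let $\mathcal A$ be the event that some $x\le x_*$ is admissible. Let $\FDP^*$ and $\wt\FDP{}^*$ be the FDPs for $T$ and $\wt T$ when only thresholds $x\ge x_*$ are allowed.

\emph{Step 1: levels below $x_*$.} By Lemma~\ref{lem:lln}, each count differs from the corresponding $M$ by $o_p(M^++M^-)$, uniformly on $(0,x_*]$. At an admissible level, $V^+\ge(V^++V^-)/2$. Together with \eqref{sym} for $y=\ell$, this shows that $\FDP\le\beta+o_p(1)$ on $\mathcal A$. It also shows that $\PP(\mathcal A)\to1$ if $\beta_n^*\le\beta-c$, and that $\PP(\mathcal A)\to0$ if $\beta_n^*\ge\beta+c$. Outside $\mathcal A$ we have $\FDP=\FDP^*$. We prove below that
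\begin{equation}\label{top}
\E\,\FDP^*\le\beta+o(1).
\end{equation}
It follows that $\FDR\le\beta\,\PP(\mathcal A)+\min\{\beta,1-\PP(\mathcal A)\}+o(1)$, which gives both assertions.

W.h.p.\ all null $|\wt T_i|$ are $O(\ell^{3/2})$. By \eqref{sandwich}, w.h.p.\ thresholds $x\ge\ell^2$ give no false discoveries for either $T$ or $\wt T$. We may therefore assume that $x_*<\ell^2$, so that $M^+(x_*)+M^-(x_*)=K$.

\emph{Step 2: a regular event.} Call $i$ \emph{extreme} if $|\wt T_i|\ge x_*$. Let $q_i$ be the conditional probability of this, and let $W$ be the number of extreme indices. Lemmas~\ref{lem:gauss} and \ref{lem:lln} give $\sum q_i\le2K$ and $\E_JW^2\le CK^2$. Call $j\ne i$ a \emph{neighbor} of $i$ if $|\Gamma_{ij}|>\epsilon^2$. Since $\sum_j\Gamma_{ij}^2\le\|\Gamma\|$, each index has at most $\|\Gamma\|\epsilon^{-4}=n^{o(1)}$ neighbors. Let $\mathcal G$ be the event that
\begin{itemize}
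\item[(1)] $|G_i^{(k)}|\le4\sqrt\ell$ for all $i$ and $k$;
\item[(2)] no extreme index in $\cI_{00}$ has an extreme neighbor;
\item[(3)] no $|\wt T_j|$ is within $3\epsilon$ of $x_*$, of $\ell^2$, or of $|\wt T_i|$ for an extreme $i\ne j$.
\end{itemize}
Condition (1) fails with probability at most $4p^{-7}$. For (2), put $\theta=1/(1+\rho)>1/2$. By \eqref{nulltail}, $q_i\le p^{-c}$ on $\cI_{00}$. By Lemma~\ref{lem:gauss}, $i\in\cI_{00}$ and $j\ne i$ are both extreme with probability at most
\[
q_i^{2\theta-1}q_i^{1-\theta}q_j^\theta\le p^{-c}(q_i+q_j).
\]
Summation over neighbors gives $p^{-c}n^{o(1)}$. For (3), the law of $G_j$ given $G_i$ is normal with covariance $(1-\Gamma_{ij}^2)I_2$. Apply Lemma~\ref{lem:anti} at the levels $x_*$ and $\ell^2$, and conditionally on $G_i$ at the level $|\wt T_i|$. The failure probability is at most $C\ell\sqrt\epsilon\,\E_JW^2+Cp^{-3}$. Altogether,
\begin{equation}\label{regular}
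\PP_J(\mathcal G^c)\le CK^{-3},\qquad \E_J(W1_{\mathcal G^c})\le CK^{-1/2}.
\end{equation}

W.h.p.\ $\mathcal G$ holds and $W\le K^2$. Since the counts are integers, \eqref{sandwich} then reduces to $\wt V(x+\epsilon)\le V(x)\le\wt V(x-\epsilon)$ on $[x_*,\ell^2]$. The vectors of four counts for $T$ and $\wt T$ thus agree outside the $\epsilon$-neighborhoods of the $|\wt T_i|$. By (3), only one count changes inside each neighborhood, and it changes by one. The two vectors therefore run through the same sequence of values. Consequently $\FDP^*=\wt\FDP{}^*$ w.h.p.

\emph{Step 3: leave one out.} This step follows Barber et al.\ (2020). List the extreme indices in decreasing order of $|\wt T_i|$. Let $P_r$ and $Q_r$ be the numbers of positive and negative statistics among the first $r$. The rule stops at the largest $r$ with $1+Q_r\le\beta P_r$, or at $r=0$ if there is none. For extreme $i$, let $r(i)$ be the stopping position after the sign of $\wt T_i$ is made positive. Define
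\[
\psi_i=\frac{1\{i\text{ is among the first }r(i)\}}{1+\#\{j\ne i:\ j\text{ is among the first }r(i),\ \wt T_j<0\}},
\]
and let $\psi_i=0$ if $i$ is not extreme. Then
\begin{equation}\label{loo}
\wt\FDP{}^*\le\beta\sum_{i\in\cI_0}\psi_i1(\wt T_i>0),\qquad \sum_i\psi_i1(\wt T_i<0)\le1 .
\end{equation}
The first bound holds because $r(i)$ is the actual stopping position when $\wt T_i>0$. For the second, let $r'$ be the largest $r$ with $Q_r\le\beta(P_r+1)$. If $\wt T_i<0$ and $\psi_i>0$, then $r(i)=r'$ and $\psi_i=1/Q_{r'}$. There are at most $Q_{r'}$ such indices.

\emph{Step 4: reflection.} Let $i\in\cI_{00}$ be extreme, and suppose that both $G$ and $\tau_iG$ lie in $\mathcal G$. By (2), no neighbor of $i$ is extreme in either configuration. Every other statistic $\wt T_j$, $j\ne i$, moves by at most $C\ell^{5/2}\epsilon^2<\epsilon$. By (3), the extreme indices, their order, and all their signs except that of $i$ are preserved. Hence $\psi_i(\tau_iG)=\psi_i(G)$. Since $\psi_i\le1$, it follows that $\psi_i1(\wt T_i>0)1_{\mathcal G}\le f(\tau_iG)$ everywhere, where
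\[
f=\big\{\psi_i1(\wt T_i<0)+1(i\text{ is extreme})1_{\mathcal G^c}\big\}\,1(|G_i^{(k)}|\le5\sqrt\ell).
\]
By \eqref{reflect}, $\E_Jf(\tau_iG)\le e^{Cb_n\sqrt\ell}\,\E_Jf(G)$. Sum over $\cI_{00}$, and use \eqref{nulltail} for the remaining nulls. By \eqref{regular} and \eqref{loo},
\[
\E_J\wt\FDP{}^*\le\beta e^{Cb_n\sqrt\ell}\{1+\E_J(W1_{\mathcal G^c})\}+o(1)=\beta+o(1).
\]
This proves \eqref{top}. \qed

\subsection{Proof of Part (c)}
If $p_1\le n^{o(1)}$, choose $K$ with $p_1=o(K)$. Then \eqref{sym} gives $\liminf\beta_n^*(K)\ge1$, and (b) applies.

In the second case, rescale so that $\sigma_i=1$. For independent standard normal $g_1$ and $g_2$, let $\Psi_a^\pm(x)=\PP\{\pm(a+g_1)(a+g_2)\ge x\}$ and $\Psi=\Psi_0^+$. The product has the law of $\{(\sqrt2a+g_1)^2-g_2^2\}/2$. This representation and the likelihood ratio of $\sqrt2a+g_1$ give, for $x\ge0$,
\begin{equation}\label{prod}
\Psi(x)\asymp\frac{e^{-x}}{\sqrt{1+x}},\qquad e^{-a^2}\Psi\le\Psi_a^-\le\Psi,\qquad \Psi_a^+(x)\ge e^{-a^2}\cosh(2a\sqrt x)\Psi(x).
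\end{equation}
They also give $\Psi_a^+\le e^{5|a|\sqrt\ell}\Psi+p^{-5}$ for $|a|\le1$ and large $p$. In particular, $M^-(x)\sim p\Psi(x)$ uniformly in $x$.

Choose $A\to\infty$ with $A\le\log\ell$ and $e^{5A}p_1/p\to0$. Put $\kappa=A^{-1/2}$ and $K'=Kp^\kappa=n^{o(1)}$. Part (b) applies with either $K$ or $K'$. Passing to subsequences, it suffices to show that $\beta_n^*(K')\to\beta$ implies $\beta_n^*(K)\to0$.

If $\beta_n^*(K')\to\beta$, there is a level $x$ with $p\Psi(x)\ge cK'$ and $M^+(x)\sim p\Psi(x)/\beta$. In particular, $x\le C\ell$. The nulls and the alternatives with $|a_i|\le A/\sqrt\ell$ together contribute at most $\{1+o(1)\}p\Psi(x)$ to $M^+(x)$. Hence
\begin{equation}\label{share}
\sum_{i:|a_i|>A/\sqrt\ell}\Psi_{a_i}^+(x)\ge cp\Psi(x).
\end{equation}
Fix an index in this sum and put $\theta=\sqrt2|a_i|$. Let $x'=x+\kappa\ell/2$, $y=(2x+g_2^2)^{1/2}$ and $y'=(2x'+g_2^2)^{1/2}$. With $\bar\Phi$ the normal survival function,
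\[
\E\bar\Phi(y-\theta)\le\Psi_{a_i}^+(x)\le2\,\E\bar\Phi(y-\theta),
\]
and similarly at $x'$. The normal hazard rate is increasing and has slope at least $1/2$ on $[0,\infty)$. Therefore
\[
\frac{\bar\Phi(y'-\theta)}{\bar\Phi(y-\theta)}\ge\frac{\bar\Phi(y')}{\bar\Phi(y)}\exp\Big\{\frac12\int_y^{y'}\min(\theta,z)\,dz\Big\},\qquad \frac{\bar\Phi(y')}{\bar\Phi(y)}\ge c\,\frac{\Psi(x')}{\Psi(x)},
\]
where the second bound follows from Mills' ratio. On $\{g_2^2\le10\ell\}$ we have $y'-y\ge c\kappa\sqrt\ell$, so the integral is at least $c\min(A\kappa,\kappa^2\ell)\to\infty$. The complement has probability at most $2p^{-5}$. Thus \eqref{share} gives $M^+(x')/\{p\Psi(x')\}\to\infty$. Also $M^-(x')\le p\Psi(x')$, and $p\Psi(x')\ge cK'p^{-\kappa/2}\ell^{-1/2}\ge K$. Hence $\beta_n^*(K)\to0$. \qed

\section{Proof of Theorem \ref{thm:sharp}}
Throughout this section, $r=\lceil1/\beta\rceil$. If the $r$ statistics of largest absolute value are all positive, the procedure makes a rejection.

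\subsection{Proof of Part (i)}
Take $\mu=0$, $r_o=1$ and $r_c=0$. Form $\lfloor p/r\rfloor$ disjoint groups of $r$ coordinates. Let $g_t\in\mathbb R^p$ be centered normal with unit variances, correlation $\rho$ within groups, and zero correlation otherwise. Let $\zeta_t\sim N(0,1)$ and $I_t\sim\mathrm{Bernoulli}(\gamma/n)$. Let $s_t$ be a fair sign, and let $\mathcal C_t$ be a uniformly chosen group. All these variables are independent. Set
\[
F_t=1+\zeta_t+n^{1/d}I_t,\qquad \me_{i,t}=g_{i,t}+An^{1/2-1/d}\ell\,s_tI_t1(i\in\mathcal C_t).
\]
The constants $\gamma$, $A$ and $\rho$ are chosen below. We have $\E|F_t|^d\le C$ and $\E|\me_{i,t}|^d\le C+Cn^{d/2-2}\ell^d/p\le C$, because $(\log p)^d/p$ is eventually decreasing. The errors are centered and uncorrelated with $F_t$. The matrix $\Sigma$ is block diagonal. It equals $\{2+o(1)\}\mathrm{cov}(g_t)$ plus entries of order $\ell^2/p$ within the blocks. The stated assumptions therefore hold.

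In each half, the sample mean and sample variance of $F_t$ tend to one in probability. The intercept weights thus satisfy $N|w_o|_2^2\to2$ in probability, and they equal $-\{1+o_p(1)\}n^{1/d}/N$ at the times with $I_t=1$. The Gaussian part of $T^{(k)}$ is $\{\sqrt2+o_p(1)\}g^{(k)}$. Here $g^{(1)}$ and $g^{(2)}$ are independent copies of $g_t$, independent of the factors and jumps. The number of jump times converges to a Poisson$(\gamma)$ law, and w.h.p.\ they select distinct groups. In a selected group, $T_i/\ell=\pm2Ag_i^{(k)}+o_p(1)$, where the sign $\pm$ is common to the group and $k$ is the half without the jump. By \eqref{prod}, w.h.p.\ all other $|T_i|$ are at most $3\ell$.

Choose $\gamma$ large, then $A$ large and $\rho$ close to one. With limiting probability at least $2\vartheta$, the $r$ largest $|T_i|$ then form one selected group and share one sign. Negating the errors of the second half preserves the model and negates every $T_i$. So the common sign is positive with half of this probability, and in that case $\FDP=1$. \qed

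\subsection{Proof of Part (ii)}
We tune the signals so that $\beta$ is critical. A very small serial dependence then lets the signs of the extreme nulls decide which regime occurs. Take no factors, $p=n^6$, $d=18$, and $p_1=\lfloor\pi p\rfloor$ for a small constant $\pi$.

\emph{Step 1: a critical mean.} Define $x_0$ by $(1-\beta)(1-\pi)\Psi(x_0)=\beta\pi$, so that $x_0\to\infty$ as $\pi\to0$. For $U=(u+g_1/20)(v+g_2/20)$, put
\[
D(x;u,v)=\pi\{\beta\PP(U\ge x)-\PP(U\le-x)\}-(1-\beta)(1-\pi)\Psi(x).
\]
For $u$ and $v$ in a small neighborhood of $[\sqrt{x_0}/2,2\sqrt{x_0}]$, normal tail bounds give
\begin{equation}\label{smallvar}
\PP(U\le0)\le e^{-25x_0},\qquad \PP(|U|\ge x)\le e^{-25x}\quad(x\ge9x_0).
\end{equation}
On $[0,x_0/2]$, $D$ is negative and bounded away from zero for all $u$ and $v$. If $u=v=\sqrt{x_0}/2$, then $\PP(U\ge x_0/2)\le e^{-17x_0}$, so $D<0$ on $[0,9x_0]$ for small $\pi$. If $u=v=2\sqrt{x_0}$, then $D(2x_0;u,v)\sim\beta\pi>0$ as $\pi\to0$. Hence some $a_*$ between these two values satisfies $\max_{0\le x\le9x_0}D(x;a_*,a_*)=0$.

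The function $D$ is symmetric in $(u,v)$ and has bounded second derivatives in these variables. By the difference-of-squares representation, its derivative along the diagonal is positive at $a_*$. This derivative is continuous in $x$. So, uniformly on $[0,9x_0]$,
\begin{equation}\label{taylor}
D(x;a_*+y_1,a_*+y_2)=D(x;a_*,a_*)+c(x)(y_1+y_2)+O(y_1^2+y_2^2),\qquad \inf_xc(x)>0 .
\end{equation}

\emph{Step 2: the model.} Let the $\varepsilon_{i,t}$ be i.i.d.\ standard normal, and set $\me_{i,t}=\varepsilon_{i,t}$ on $\cI_0$. Compute the null statistics from the window $(t-n,t]$, and let $I_t$ indicate that the $r$ largest in absolute value are positive. Then $I_0$ and $I_n$ are independent Bernoulli$(w)$ variables. With $\theta=n^{-2}N^{-1/2}$, set
\[
\me_{i,t}=\varepsilon_{i,t}/20-n^{-2}(I_t-I_{t-1}),\qquad \sqrt N\mu_i=a_*+\theta/4,\qquad i\in\cI_1 .
\]
We may take $\delta_l=2n^{-2}$ for $1\le l\le n$ and $\delta_l=0$ for $l>n$, so Assumption \ref{B} holds with $\alpha=1$. The added term telescopes, so $\Gamma=I$. Assumptions \ref{A}--\ref{Ecor} hold with constants that do not depend on $\pi$.

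Given the null series, the alternative statistics are i.i.d.\ copies of $U$, with
\[
u-a_*=O(\theta),\qquad v-a_*=O(\theta),\qquad u+v-2a_*=\theta(1/2-I_n+I_0).
\]
By the Dvoretzky--Kiefer--Wolfowitz inequality,
\[
\sup_{x>0}\big|\{\beta V^+(x)-V^-(x)-1\}/p-D(x;u,v)\big|=O_p(n^{-3})=o_p(\theta).
\]
Let $\mathcal F=\{I_n=1,I_0=0\}$, which has probability $w(1-w)$. By \eqref{taylor}, w.h.p.\ some $x\le9x_0$ is admissible if and only if $\mathcal F$ fails.

\emph{Step 3: the two regimes.} Let $o_\pi(1)$ denote constants that vanish as $\pi\to0$. Outside $\mathcal F$, w.h.p.\ $x_0/2\le L\le9x_0+1$. The next smaller $|T_i|$ is not admissible, so $\beta V^+(L)<2+V^-(L)$. Also $V_0^\pm(L)/p=\Psi(L)+o_p(1)$, and $V_1^-(L)/p\le e^{-25x_0}+o_p(1)$ by \eqref{smallvar}. Hence $\FDP\ge\beta-o_\pi(1)-o_p(1)$.

On $\mathcal F$, the $r$ null statistics of largest absolute value are positive. W.h.p.\ they exceed $\ell/2$, while no alternative $|T_i|$ does. Thus $9x_0<L<\infty$. By Lemma~\ref{lem:lln} and \eqref{smallvar}, $V_1^+(x)/V_0^+(x)\le o_\pi(1)+o_p(1)$ uniformly on $[9x_0,\ell/2]$. Hence $\FDP\ge1-o_\pi(1)-o_p(1)$.

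It follows that $\liminf\FDR\ge\beta+(1-\beta)w(1-w)-o_\pi(1)$. Letting $\pi=\pi_n\to0$ slowly enough completes the proof. \qed

\subsection{Proof of Part (iii)}
Take $p=n^2$, $r_o=r_c=1$, $B_c=\mathbf 1$, and i.i.d.\ factors $F_t\sim N(0,I_2)$. Let the errors be centered normal, and independent of each other and of the factors. Put $\pi=1/\log\log n$. Give $\lfloor\pi p\rfloor$ weak signals the mean $N^{-1/2}$ and the error variance $1/4$. Give $\eta_p=\lceil pn^{-1/20}\rceil$ strong signals the mean $N^{-1/2}\log n$. The strong signals and the nulls have error variance one.

Then $N_p^*=1$, $p_1=o(p)$ and $|\mu|_2^2=o(p/n)$. Condition \eqref{old} holds with $d=16$ and $\epsilon=1/20$. The other hypotheses of Yang and Du hold by independence and normality, and so do Assumptions \ref{A}--\ref{D}. Every null has $a_i=-b_n$, where $b_n\sim\pi$.

Let $x_1=\pi^{-3}$, so that $\Psi(x_1)=n^{-o(1)}$. In the Gaussian model that defines $M$, the statistic of a weak signal exceeds $x$ in absolute value with probability at most $Ce^{-2x}\le C\Psi(x)$. Hence, uniformly on $(0,x_1]$,
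\[
M_1^+(x)+M_1^-(x)\le C\pi p\Psi(x)+\eta_p=o\{p\Psi(x)\}.
\]
By \eqref{prod}, $M_0^-(x)\le p\Psi(x)$ and $M_0^+(x)\ge\{1-o(1)\}\cosh(2b_n\sqrt x)\,p\Psi(x)$. Since $b_n\sqrt{x_1}\to\infty$, Lemma~\ref{lem:lln} shows that $x_1$ is admissible w.h.p. It also shows that $V_1^+/V_0^+=o_p(1)$ uniformly on $(0,x_1]$. Thus $\FDP\to1$ in probability. \qed

\section*{References}
\begingroup\small\parindent=0pt\parskip=3pt
Barber, R. F. and Cand\`es, E. J. (2015). Controlling the false discovery rate via knockoffs. \emph{Ann. Statist.} 43, 2055--2085.

Barber, R. F., Cand\`es, E. J. and Samworth, R. J. (2020). Robust inference with knockoffs. \emph{Ann. Statist.} 48, 1409--1431.

Benjamini, Y. and Hochberg, Y. (1995). Controlling the false discovery rate: a practical and powerful approach to multiple testing. \emph{J. R. Stat. Soc. B} 57, 289--300.

Chernozhukov, V., Chetverikov, D. and Kato, K. (2013). Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors. \emph{Ann. Statist.} 41, 2786--2819.

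Chernozhukov, V., Chetverikov, D. and Kato, K. (2015). Comparison and anti-concentration bounds for maxima of Gaussian random vectors. \emph{Probab. Theory Related Fields} 162, 47--70.

Dai, C., Lin, B., Xing, X. and Liu, J. S. (2023). False discovery rate control via data splitting. \emph{J. Amer. Statist. Assoc.} 118, 2503--2520.

Du, L., Guo, X., Sun, W. and Zou, C. (2023). False discovery rate control under general dependence by symmetrized data aggregation. \emph{J. Amer. Statist. Assoc.} 118, 607--621.

Fan, J., Ke, Y., Sun, Q. and Zhou, W.-X. (2019). FarmTest: factor-adjusted robust multiple testing with approximate false discovery control. \emph{J. Amer. Statist. Assoc.} 114, 1880--1893.

Fan, Y., Gao, L., Lv, J. and Xu, X. (2025). Asymptotic FDR control with model-X knockoffs: is moments matching sufficient? arXiv:2502.05969.

Giglio, S., Liao, Y. and Xiu, D. (2021). Thousands of alpha tests. \emph{Rev. Financ. Stud.} 34, 3456--3496.

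Hall, P. and Wang, Q. (2010). Strong approximations of level exceedences related to multiple hypothesis testing. \emph{Bernoulli} 16, 418--434.

Kock, A. B. and Preinerstorfer, D. (2023). A remark on moment-dependent phase transitions in high-dimensional Gaussian approximations. arXiv:2310.12863.

Lan, W. and Du, L. (2019). A factor-adjusted multiple testing procedure with application to mutual fund selection. \emph{J. Bus. Econom. Statist.} 37, 147--157.

Liu, W., Xiao, H. and Wu, W. B. (2013). Probability and moment inequalities under dependence. \emph{Statist. Sinica} 23, 1257--1272.

O'Donnell, R. (2014). \emph{Analysis of Boolean Functions}. Cambridge University Press.

Pinelis, I. (1994). Optimum bounds for the distributions of martingales in Banach spaces. \emph{Ann. Probab.} 22, 1679--1706.

Wu, W. B. (2005). Nonlinear system theory: another look at dependence. \emph{Proc. Natl. Acad. Sci. USA} 102, 14150--14154.

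Yang, X. and Du, L. (2023). Multiple testing under high-dimensional dynamic factor models. arXiv:2303.07631.

Zhang, D. and Wu, W. B. (2017). Gaussian approximation for high dimensional time series. \emph{Ann. Statist.} 45, 1895--1919.

Zhang, X. (2026). Mirror and knockoff+ thresholds under dependence. arXiv:2607.17084.

Zou, C., Ren, H., Guo, X. and Li, R. (2020). A new procedure for controlling false discovery rate in large-scale $t$-tests. arXiv:2002.12548.
\endgroup

\end{document}
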